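# Absence of long-range order by disorder in the Monopole Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monopole liquid is the state of the Ising pyrochlore with a single magnetic charge on every tetrahedron. A four-spin coupling $J_\square$ stabilizes it and gives an exactly solvable paramagnet. Adding a nearest-neighbor exchange $J_{nn}$ spoils the solution and makes spin correlations grow on heating. We prove that they never grow into long-range order. For arbitrary real couplings, the model has a unique Gibbs state, an analytic free energy and exponentially decaying pair correlations at every $T>0$ if and only if $J_{nn}\ge\min(0,-J_\square/3)$. Whenever the monopole liquid is the ground state, one explicit constant bounds the correlation length at all couplings and temperatures. We also obtain the leading thermally induced neutron pattern with a controlled error. The main tool is a counting inequality for even subgraphs, which reaches the low-temperature regime where the usual Lee–Yang criterion fails.

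## I. INTRODUCTION

A tetrahedron that violates the ice rule of spin ice behaves as a magnetic charge [1]. When these charges are dense they form phases of their own. One of them is the *monopole liquid* (ML), in which every tetrahedron carries a single charge of either sign and all such spin configurations are equally likely.

Slobinsky, Baglietto and Borzi [2] showed that the ML has no pair spin correlations. They identified it as the ground state of a four-spin model, solved by Barry and Wu [3], which stays uncorrelated at all temperatures. Once an exchange $J_{nn}$ is added, correlations appear on heating. Simulations of two limiting ensembles found them to be short ranged [2]. It is not obvious that they must always be so: in a related model with a magnetic field, thermally excited double monopoles crystallize a disordered ground state [4].

Later work has treated the ML in a field [5] and found it again on the centered pyrochlore lattice [6]. The most complete analytical account we know is that of Xu *et al.* [7]. It is exact in the ML ground state, while at $T>0$ it uses a Gaussian approximation that omits double monopoles. On the rigorous side, the closest tool is the Asano–Ruelle method for Lee–Yang zeros [8], formulated for vertex models by Guo, Liao, Lu and Zhang [9]. Their stability criterion covers $J_{nn}\ge0$. For $J_{nn}<0$ it requires $T>8|J_{nn}|/\ln3$, so it misses the low temperatures at which order by disorder would be expected.

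Here we settle the question for all couplings. Section II states the results, proves a counting inequality and uses it to bound the correlations. Section III treats arbitrary boundary conditions for each sign of the exchange, and transfers the results to the centered pyrochlore. The appendices contain the remaining proofs.

## II. PROPERTIES OF THE PERTURBED MONOPOLE LIQUID

### A. Lattice, monopoles and main results

Tetrahedra are the vertices $v$ of a diamond lattice, and the pseudospins $\sigma_i=\pm1$ sit on its edges. Let $e_2(v)$ be the sum of the six pair products in a tetrahedron and $e_4(v)$ the product of its four spins. With $k_B=1$,

$$
\mathcal H=\sum_v\left[J_\square\,e_4(v)+J_{nn}\,e_2(v)\right].\tag{1}
$$

Relative to a single monopole, a neutral (2in-2out) tetrahedron and a double monopole have the Boltzmann weights

$$
x=e^{-2(J_\square-J_{nn})/T},\qquad y=e^{-2(J_\square+3J_{nn})/T}.
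$$

The ML is the ground state for $-J_\square/3<J_{nn}<J_\square$, that is, for $x,y<1$. The solvable model is the line $x=y$. The two limiting ensembles simulated in Ref. [2] are $(x,y)=(1,0)$ and $(0,1)$.

Up to a constant factor, the weight of a tetrahedron is

$$
W_v=1+t\,e_2(v)+u\,e_4(v),\qquad t=\frac{y-x}{4+3x+y},\qquad u=\frac{3x+y-4}{4+3x+y}.\tag{2}
$$

Indeed, its three values $1-2t+u$, $1-u$ and $1+6t+u$ are in the ratio $x:1:y$.

We call the system *disordered* if it has a unique infinite-volume Gibbs state, its free energy is analytic in $(x,y)$, and $\langle\sigma_i\sigma_j\rangle$ decays exponentially.

**Theorem 1.** *Let $x,y>0$. The system is disordered if*

$$
y<2x+\max(1,x).\tag{3}
$$

*It has all-in/all-out long-range order if $y/\max(1,x)$ exceeds an absolute constant. Consequently, model (1) is disordered at every $T>0$ if and only if $J_{nn}\ge\min(0,-J_\square/3)$.*

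The last sentence follows from the first two statements. The condition on the couplings is equivalent to $y\le\max(1,x)$, which implies (3). If it fails, $y/\max(1,x)$ diverges as $T\to0$.

To state the quantitative result, measure the separation $\mathbf r_{ij}$ in units of $a/4$, where $a$ is the cubic lattice parameter, and set

$$
d_{ij}=\max\left(\|\mathbf r_{ij}\|_\infty,\ \tfrac12\|\mathbf r_{ij}\|_1\right).
$$

This is an integer, equal to 1 exactly for nearest neighbors.

**Theorem 2.** *Let $0\le x,y\le1$. In any finite set of tetrahedra with free boundaries, distinct interior spins satisfy*

$$
|\langle\sigma_i\sigma_j\rangle|\le 7\,(0.93)^{d_{ij}}.\tag{4}
$$

*Moreover, with an absolute constant $C$,*

$$
|\langle\sigma_i\sigma_j\rangle|\le(C|t|)^{d_{ij}},\qquad\text{and}\qquad|\langle\sigma_i\sigma_j\rangle-t|\le C|t|^5\ \text{ if }d_{ij}=1.\tag{5}
$$

For $x,y>0$ these bounds pass to the unique Gibbs state. The perfect paramagnet of Refs. [2,3] is the case $t=0$.

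### B. Model-independent properties of the diagrams

We use the weak-graph expansion [10]. Regard each diamond edge as two *legs*, one attached to each end. A *network* $G$ is a finite set of vertices, with some of the edges between them kept as *links*. All other legs of these vertices are *open*. Deleting a set $S$ of vertices gives the network $G\setminus S$, in which the legs formerly linked to $S$ are open. Cutting a link opens both its legs.

A *diagram* $F$ is a set of legs containing 0, 2 or 4 legs of each vertex, and both or neither of the legs of each link. We write $\partial F$ for its open legs and $V(F)$ for the vertices it visits. Of these, $n_2$ have two legs in $F$ and $n_4$ have four, and $n=n_2+n_4$. Define

$$
w(F)=t^{n_2}u^{n_4},\qquad Z_G(B)=\sum_{\partial F=B}w(F),\qquad Z_G=Z_G(\emptyset).
$$

If every internal edge is a link, $Z_G$ is the uniform spin average of $\prod_vW_v$. It is thus the free-boundary partition function, up to an elementary factor.

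A diagram is *anchored* if each of its connected components contains an open leg. The symbol $\sum_{\gamma:B}$ will denote a sum over anchored diagrams with $\partial\gamma=B$. Separating the anchored part of $F$ gives

$$
Z_G(B)=\sum_{\gamma:B}w(\gamma)\,Z_{G\setminus V(\gamma)}.\tag{6}
$$

Summing over the legs used at one vertex $v$ gives

$$
Z_G=\sum_B c_B\,Z_{G\setminus v}(B).\tag{7}
$$

Here $B$ runs over the even subsets of the legs linked to $v$, and $c_B=1,t,u$ for $|B|=0,2,4$.

Call a vertex *exposed* if it has an open leg. Call a family of sets *odd* if any two distinct members have an intersection of odd size. Two observations will be used repeatedly.

- If $v$ is exposed, the nonempty sets in (7) are at most three pairs, and they form an odd family.
- The vertices of an anchored diagram can be deleted in such an order that each is exposed when its turn comes.

**Lemma 1.** *Let $0\le p\le1/4$ and $\pi_p(\gamma)=p^{n_2}(1-p)^{n_4}$. For every network and every odd family $\mathcal B$ of sets of open legs,*

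$$
\sum_{B\in\mathcal B}\ \sum_{\gamma:B}\pi_p(\gamma)\le1.\tag{8}
$$

*In particular, this holds for a single set $B$.*

*Proof.* Put $\tau=p/(1-p)\le1/3$, and let $Z^+$ denote $Z$ at $(t,u)=(\tau,1)$. We give $Z^+$ a representation of Fortuin–Kasteleyn type [11]. At $\tau=1/3$ it is the familiar loop representation of the ice model.

Independently at each vertex, *split* the four legs into two pairs, choosing each of the three pairings with probability $\tau$. With the remaining probability $1-3\tau$, tie all four legs together. These blocks, joined by the links, partition the legs into clusters. A diagram is a union of clusters with probability $\tau^{n_2}$, and every union of clusters is a diagram. Therefore

$$
Z_G^+(B)=\mathbb E\left[2^{c}\,\mathbf 1_{E_B}\right].
$$

Here $c$ counts the clusters without open legs, and $E_B$ is the event that each cluster has all or none of its open legs in $B$. Thus $Z^+_G(B)/Z^+_G=\mathbb P^+(E_B)$, where $\mathbb P^+$ is the probability reweighted by $2^c$.

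Blocks have even size and each link uses two legs, so every cluster has an even number of open legs. If $E_B$ and $E_{B'}$ both occur, $B\cap B'$ is the set of open legs of a union of clusters, and its size is even. The events belonging to an odd family are therefore disjoint:

$$
\sum_{B\in\mathcal B}\mathbb P^+(E_B)\le1.\tag{9}
$$

Applied to (7), this gives $Z_G^+\le(1+\tau)Z^+_{G\setminus v}$ for exposed $v$. Deleting the vertices of an anchored $\gamma$ one at a time, we get $Z^+_{G\setminus V(\gamma)}\ge(1+\tau)^{-n}Z^+_G$. Since $\tau^{n_2}(1+\tau)^{-n}=\pi_p(\gamma)$, Eq. (6) yields

$$
\sum_{\gamma:B}\pi_p(\gamma)\le\mathbb P^+(E_B).\tag{10}
$$

Equations (9) and (10) prove the lemma. ∎

We also need a geometric fact, proved in Appendix A. Given a set of legs, call an edge *broken* if exactly one of its legs is in the set.

**Lemma 2.** *Let $U$ be a finite nonempty set of legs of the diamond lattice, with an even number of legs at each vertex. If its broken edges are exactly $i$ and $j$, then $n_2(U)\ge d_{ij}$. If it has none, then $n_2(U)\ge6$.*

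### C. Free energy and correlations at finite $T$

Consider the complex domain

$$
\Omega=\left\{(t,u):\ |t|\le\tfrac15,\quad |u|+2|t|\le1\right\}.
$$

It contains the whole square $0\le x,y\le1$. There $u\le0$, and the two conditions read $5|y-x|\le4+3x+y$ and $|y-x|\le3x+y$.

Fix $(t,u)\in\Omega$, and set $\theta=0.93$, $p=5|t|/4$ and $D=1-\theta^5|t|$. Since $\theta^5<0.696$, we have $\theta D>4/5$ and $(1-p)D\ge1-2|t|\ge|u|$. Hence

$$
|w(\gamma)|\,D^{-n}\le\theta^{n_2}\,\pi_p(\gamma).\tag{11}
$$

**Lemma 3.** *On $\Omega$, every network has $Z_G\ne0$, and every exposed vertex satisfies*

$$
\left|Z_G/Z_{G\setminus v}-1\right|\le\theta^5|t|.\tag{12}
$$

*Proof.* We use induction on the number of vertices, as is usual for ratios of polymer partition functions [12]. The empty network has $Z=1$. Let $H=G\setminus v$. The induction hypothesis gives $|Z_{H\setminus V(\gamma)}/Z_H|\le D^{-n}$ for anchored $\gamma$. By (6) and (11),

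$$
\left|Z_H(B)/Z_H\right|\le\sum_{\gamma:B}\theta^{n_2}\pi_p(\gamma).\tag{13}
$$

If $B$ is a nonempty set in (7), adding the matching legs of $v$ to $\gamma$ leaves no broken edge. Lemma 2 then gives $n_2(\gamma)\ge5$. For exposed $v$ these sets form an odd family, so (7), (8) and (13) imply (12). Every nonempty finite network has an exposed vertex, so $Z_G\ne0$. ∎

On a ball inside $\Omega$, the functions $Z_G^{1/|G|}$ are therefore analytic and bounded by $1+6|t|+|u|$. Along growing cubes they converge to a positive limit at the real points with $x,y>0$. By Vitali's theorem, the free energy is analytic at every such point in the interior of $\Omega$.

We now prove (4) on $\Omega$. If $v$ is not exposed, the six pairs in (7) form two odd families: those that contain a given leg and those that do not. The same estimate then gives, for every vertex,

$$
|Z_G/Z_{G\setminus v}|\ge1-(2|t|+|u|)\theta^5\ge1-\theta^5.\tag{14}
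$$

Let $G'$ be $G$ with the links $i$ and $j$ cut. Expanding the spin average gives

$$
\langle\sigma_i\sigma_j\rangle=\sum_{\ell,\ell'}Z_{G'}(\{\ell,\ell'\})/Z_G,
$$

where $\ell$ is a leg of $i$ and $\ell'$ is a leg of $j$. Apply (6) to the numerator. Each $\gamma$ is connected, because every component has an even number of open legs. Also, $G'\setminus V(\gamma)=G\setminus V(\gamma)$. Deleting the first vertex of $\gamma$ from $G$ with (14), and the others with (12), we obtain

$$
|\langle\sigma_i\sigma_j\rangle|\le\frac1{1-\theta^5}\sum_{\ell,\ell'}\ \sum_{\gamma:\{\ell,\ell'\}}\theta^{n_2}\pi_p(\gamma).\tag{15}
$$

The four sets $\{\ell,\ell'\}$ form two odd families, and $n_2\ge d_{ij}$ by Lemma 2. As $2/(1-\theta^5)<7$, Eq. (4) follows. The refinements (5) are derived in Appendix B.

A charge is $\pm\frac12$ times the sum of four pseudospins, so charge correlations decay at least as fast. Neither spins nor charges can produce Bragg peaks. Along a cubic axis, the correlation length never exceeds $a/[4\ln(1/0.93)]<3.5\,a$. By (5), it tends to zero with $t$. For $-J_\square/3<J_{nn}<J_\square$ this happens both as $T\to0$ and as $T\to\infty$.

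Summing (4) and (5) over pairs gives the neutron structure factor, uniformly in $\mathbf k$:

$$
\frac{I(\mathbf k)}{f(|\mathbf k|)^2}=\frac23+\frac t2\sum_{\alpha\ne\beta}\boldsymbol\mu_\alpha^\perp\cdot\boldsymbol\mu_\beta^\perp\,\cos(\mathbf k\cdot\mathbf r_{\alpha\beta})+O(t^2).\tag{16}
$$

Here $f$ is the form factor, the sum runs over ordered pairs in one tetrahedron, and $\boldsymbol\mu^\perp_\alpha$ is the part of the unit easy-axis vector perpendicular to $\mathbf k$. The ice-like and all-in/all-out-like modulations found in Ref. [2] thus begin as the same function with opposite signs. Their amplitude is activated: $t\simeq(y-x)/4$ at low temperature.

## III. EFFECT OF THE EXCHANGE ON THE PHASE DIAGRAM

Free boundaries alone cannot exclude an ordered state selected by some other boundary condition. We now treat arbitrary Gibbs states and complete the proof of Theorem 1.

### A. Excess of 2in-2out excitations, or high temperature: $y<3x$

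By (2), the condition $0<y<3x$ gives $|u|<1$ and $6|t|<1+u$. These inequalities say exactly that

$$
1+6tz^2+uz^4\ne0\qquad\text{for }|z|\le1.\tag{17}
$$

After a Möbius transformation, this is the stability criterion of Ref. [9]. Appendix D shows, by known methods, that it implies disorder. Since $y/x=e^{-8J_{nn}/T}$, this covers every temperature when $J_{nn}\ge0$.

### B. Excess of double monopoles: $3x\le y<1+2x$

This is the rest of region (3), and (17) fails throughout it. Equation (2) gives $0<t<1/5$ and $|u|+2t<1$, so the point lies in the interior of $\Omega$. Section II C provides analyticity, and decay with free boundaries. It remains to prove uniqueness.

In this subsection and Appendix C, put

$$
s=\max(4t,\,|u|+t),\qquad p=t/s\le\tfrac14,\qquad\lambda=s/(1-t)<1.
$$

Then $t/(1-t)=\lambda p$ and $|u|/(1-t)\le\lambda(1-p)$, so

$$
|w(\gamma)|\,(1-t)^{-n}\le\lambda^n\,\pi_p(\gamma).\tag{18}
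$$

Take any Gibbs state. For a finite set $S$ of vertices and a finite set $B$ of edges, define

$$
g(S,B)=\Big\langle\prod_{i\in B}\sigma_i\prod_{v\in S}W_v^{-1}\Big\rangle,\qquad g(S)=g(S,\emptyset).
$$

These functions have three properties.

1. $|g(S,B)|\le g(S)$, because $W_v>0$.
2. $g(S,B)=0$ if $B$ contains an edge with both ends in $S$. Both Boltzmann factors involving that spin have been cancelled, so its conditional sum vanishes.
3. $g(S)\ge(1-t)\,g(S\cup v)$ if $v\notin S$ is adjacent to $S$. To see this, insert $W_v^{-1}W_v$ and expand $W_v$. By property 2, terms containing a spin $\sigma_1$ shared with $S$ drop out. What remains is $1+t(\sigma_2\sigma_3+\sigma_2\sigma_4+\sigma_3\sigma_4)\ge1-t$.

The next lemma, proved in Appendix C, says that diagrams reaching infinity contribute nothing.

**Lemma 4.** *Let $B$ be a set of edges joining $S$ to its complement, identified with their outer legs. In every Gibbs state,*

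$$
g(S,B)=\sum_{\gamma:B}w(\gamma)\,g\big(S\cup V(\gamma)\big),\tag{19}
$$

*where the sum runs over the finite anchored diagrams of the lattice with $S$ deleted.*

We use it to write equations of Kirkwood–Salsburg type [13]. Fix a finite nonempty connected set $S_0$. For finite connected $S\supseteq S_0$, let $h(S)=g(S)/g(S_0)$.

If $S\ne S_0$, choose a vertex $v\in S$ farthest from $S_0$ along paths in $S$. Then $S\setminus v$ is connected, contains $S_0$ and is adjacent to $v$. Expanding $W_v$ and using (19) gives

$$
h(S)=h(S\setminus v)-t\sum_B\sum_{\gamma:B}w(\gamma)\,h\big(S\cup V(\gamma)\big).\tag{20}
$$

Here $B$ runs over the pairs of edges from $v$ to the complement of $S$. They form an odd family.

For two Gibbs states with functions $h$ and $h'$, set

$$
\delta=\sup_S\,(1-t)^{|S|}\,|h(S)-h'(S)|.
$$

This is finite by property 3, and the term $S=S_0$ vanishes. Equations (8), (18) and (20), with $n\ge1$, give

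$$
\delta\le(1-t+t\lambda)\,\delta.
$$

Since $t>0$ and $\lambda<1$, we conclude that $\delta=0$.

By (19) and property 2, the ratio $g(S_0,B)/g(S_0)$ is then the same in both states for every set $B$ of spins of $S_0$. Let $O$ be any function of these spins. Expanding $O\prod_{v\in S_0}W_v$ in monomials shows that $\langle O\rangle/g(S_0)$ is also the same. The choice $O=1$ fixes $g(S_0)$, and hence $\langle O\rangle$. As $S_0$ was arbitrary, the Gibbs state is unique. This proves that (3) implies disorder.

### C. The ordered region and the centered pyrochlore

When $y/\max(1,x)$ is large, a standard Peierls argument gives all-in/all-out order (Appendix B). This completes Theorem 1.

The theorem depends only on $x$ and $y$, so it also applies when other degrees of freedom can be summed out tetrahedron by tetrahedron. In the centered pyrochlore Ising model [6,7], corner spins interact through $J_2>0$, and each tetrahedron has a central spin coupled to its corners through $J_1>0$. Summing over the central spins gives

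$$
x=\frac{e^{2J_2/T}}{\cosh(2J_1/T)},\qquad y=e^{-6J_2/T}\,\frac{\cosh(4J_1/T)}{\cosh(2J_1/T)}.
$$

For $J_1\le3J_2$ we have $y<1$ at all $T>0$, so the model is always disordered. This includes the range $2<J_1/J_2<3$, where double monopoles are the lowest excitations and Ref. [7] gives only ground-state results. For $J_1>3J_2$, the ratio $y/\max(1,x)$ diverges as $T\to0$ and the model orders.

## IV. CONCLUSIONS

The Ising pyrochlore with exchange and four-spin couplings orders at a positive temperature exactly when double monopoles have strictly the lowest energy. Thermal fluctuations never select an ordered state from the monopole liquid, even at the couplings where it is degenerate with the ice or all-in/all-out configurations. Throughout the range in which the liquid is the ground state, the correlation length is uniformly bounded, and the onset of spin correlations is given by Eqs. (5) and (16).

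We have not optimized the constant in (4), and (3) only bounds the ordering temperature where one exists. Magnetic fields and dipolar interactions lie outside the present argument.

## APPENDIX A: PROOF OF LEMMA 2

In units of $a/4$, diamond vertices have integer coordinates and spins have half-integer ones. Along each cubic axis $\alpha$, a vertex has two legs pointing up and two pointing down. Call a two-leg vertex of $U$ *mixed* for that axis if it uses one leg of each kind, and let $m_\alpha$ count such vertices. Every pair of legs is mixed for exactly two axes, so

$$
n_2\ge m_\alpha,\qquad2n_2=m_1+m_2+m_3.
$$

Suppose the broken edges are $i$ and $j$. Take any of the $|r_{ij}^\alpha|$ integer heights between them. The edges below this height carry an odd number of legs of $U$, since exactly one of them is broken. The vertices strictly below it carry an even number. Hence some vertex at this height has exactly one downward leg in $U$, and is mixed. Thus $m_\alpha\ge|r^\alpha_{ij}|$, which gives $n_2\ge d_{ij}$.

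Suppose there are no broken edges. The edges between consecutive heights form disjoint infinite zigzag chains, whose direction turns by $90^\circ$ from one slab to the next. A chain met by $U$ contains at least two mixed vertices, namely the ends of a maximal run of edges of $U$. The two chains that cross it at these vertices are disjoint, and both are met by $U$. Each contains two mixed vertices, so $m_\alpha\ge4$ for every axis and $n_2\ge6$. ∎

## APPENDIX B: CONTOUR ESTIMATES

Call a finite set of sites a *droplet* if both it and its complement are connected. We use the standard contour bound [14]: in a connected periodic three-dimensional lattice, at most $C_0^m$ droplets contain a given site and have $m$ boundary bonds. The constant $C_0$ depends only on the lattice.

### 1. Proof of Eq. (5)

By enlarging $C$, we may assume that $|t|$ is small. Take $p=5|t|/4$ and the measure $\mathbb P^+$ of Lemma 1. Tying a split vertex lowers $c$ by at most one. Hence $\nu$ prescribed vertices are all split with probability at most $q^\nu$, where

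$$
q=\frac{6\tau}{1-3\tau}=O(|t|).
$$

Make the legs of the infinite lattice into a graph, joining two legs if they share a vertex or an edge. Let $K$ be a finite connected set of legs, even at each vertex, and let $U'$ be a component of its complement. Both $U'$ and its complement are connected, and exactly one of them is finite. Call that droplet $U$.

At each vertex, $U'$ contains all or none of the legs missing from $K$. So $U$ is even at each vertex, and its two-leg vertices and broken edges are among those of $K$. It has four boundary bonds per two-leg vertex and one per broken edge.

First consider $E_{\{\ell,\ell'\}}$ in the network $G'$ of Eq. (15). On this event, the cluster $K$ of $\ell$ has exactly the broken edges $i$ and $j$. Choose $U'$ to contain the other leg of $i$. Then $i$ is broken in $U$. So is $j$, because a finite even set has an even number of broken edges. By Lemma 2, $U$ has at least $d_{ij}$ two-leg vertices, and all of them are split. Therefore

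$$
\mathbb P^+(E_{\{\ell,\ell'\}})\le2\sum_{\nu\ge d_{ij}}C_0^{4\nu+2}q^\nu.
$$

With (10) and (15), this proves the first bound in (5).

Next consider $E_B$ in $G\setminus v$, for a nonempty set $B$ in (7). Let $K$ consist of the clusters meeting $B$ and the matching legs of $v$. It is connected and has no broken edges. Choose $U'$ to be the infinite component of its complement. Then $U$ contains these legs of $v$ and has at least six two-leg vertices. All of them, except possibly $v$, are split. By (10) and (13),

$$
\rho(B)\equiv\frac{Z_{G\setminus v}(B)}{Z_{G\setminus v}}\qquad\text{satisfies}\qquad|\rho(B)|\le\sum_{\nu\ge6}C_0^{4\nu}q^{\nu-1}=O(|t|^5).
$$

For two spins $i,j$ of the tetrahedron $v$, expanding $W_v$ gives

$$
\langle\sigma_i\sigma_j\rangle=\frac{\sum_Bc_{B\triangle\{i,j\}}\,\rho(B)}{\sum_Bc_B\,\rho(B)}=t+O(|t|^5),
$$

where $\triangle$ denotes symmetric difference and $\rho(\emptyset)=1$. This proves the second bound. ∎

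### 2. All-in/all-out order

Fix the boundary pseudospins to $+1$, and let $\epsilon=\max(1,x)/y<1$. If $\sigma_i=-1$, filling the holes of its cluster of negative spins gives a droplet in the pyrochlore lattice. Each of its $m$ boundary bonds joins a negative spin inside to a positive spin outside.

Reversing the droplet turns every tetrahedron cut by its boundary into a double monopole, and leaves all other weights unchanged. At least $m/4$ tetrahedra are cut. Hence

$$
\mathrm{Prob}(\sigma_i=-1)\le\sum_{m\ge1}C_0^m\,\epsilon^{m/4}.
$$

For small $\epsilon$ this is below $1/4$, uniformly in the volume. Spin-reversal symmetry is then spontaneously broken. ∎

## APPENDIX C: PROOF OF LEMMA 4

We expand $g(S,B)$ in rounds. In one round, insert $W_v^{-1}W_v$ at every outer endpoint $v$ of the current set $B$, add these vertices to the current set $S$, and expand each $W_v$. By property 2, a term survives only if the legs chosen at the new vertices agree with $B$ on edges to the old set, and agree with one another on shared edges. The chosen legs that lead out of the enlarged set are *loose*. Their edges form the new set $B$.

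After $r$ rounds, each term has the form $w(\gamma)\,g(S\cup V(\gamma),B')$, with $S$ the original set. The diagram $\gamma$ has $n_r$ vertices, all within distance $r$ of $S$, and $b_r=|B'|$ loose legs. If $b_r=0$, the term is finished and is one of those in (19). Otherwise the next round adds at least one vertex, and

$$
n_{r+1}\ge n_r+b_r/4.
$$

Distinct terms have distinct $\gamma$, since the rounds can be recovered from distances within $\gamma$.

Fix a large integer $R$. Interrupt a term after the first round $r\ge R$ at which $0<b_r\le n_r/\sqrt R$. A term neither finished nor interrupted by round $2R$ would have

$$
n_{2R}\ge\left(1+\frac1{4\sqrt R}\right)^{R}.
$$

This is impossible for large $R$, because only $O(R^3)$ vertices are available. The process therefore ends by round $2R$.

An interrupted diagram with $n$ vertices has $n\ge R$. Its loose legs number at most $n/\sqrt R$ and are drawn from $M=O(R^3)$ legs, so there are at most $M^{n/\sqrt R}$ choices for them. Fix one choice and cut the corresponding edges. The diagrams in question are then anchored diagrams of a single network, all with the same open legs. By Lemma 1, their weights $\pi_p$ sum to at most 1.

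Properties 1 and 3, together with (18), now bound the sum of all interrupted terms in absolute value by

$$
g(S)\sum_{n\ge R}\left(\lambda\,M^{1/\sqrt R}\right)^n.
$$

This tends to zero as $R\to\infty$, since $\lambda<1$ and $M^{1/\sqrt R}\to1$.

The finished terms include every anchored diagram with fewer than $R$ vertices. The series (19) converges absolutely by property 3, (18) and (8). Letting $R\to\infty$ proves the lemma. ∎

## APPENDIX D: THE LEE–YANG REGION

This appendix follows Refs. [8,9], and Ref. [15] for the passage from zeros to correlations.

If (17) holds, it also holds on a disc $|z|\le\kappa$ with $\kappa>1$, for all complex $(t,u)$ nearby. The Grace–Walsh–Szegő theorem states that any value taken by a symmetric multiaffine polynomial with arguments in a disc is also taken with equal arguments in that disc. Hence $W_v\neq0$ when its four spins are replaced by leg variables with $|z_\ell|\le\kappa$.

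Suppose that $A_0+A_1z_1+A_2z_2+A_{12}z_1z_2$ has no zero for $|z_1|,|z_2|\le\kappa$. At $z_1=z_2=z$ it factors as $A_0(1+\eta z)(1+\eta'z)$, with $|\eta|,|\eta'|<1/\kappa$. It follows that

$$
A_0+A_{12}z\ne0\quad\text{for }|z|\le\kappa^2,\qquad\left|\frac{A_1+A_2}{A_0+A_{12}}\right|\le\frac{2\kappa}{\kappa^2-1}.\tag{21}
$$

The first statement is the Asano contraction. Applying it to each link $e$ in $\prod_vW_v$ shows that

$$
\sum_Fw(F)\prod_{e\subset F}z_e\prod_{\ell\in\partial F}z_\ell\ne0\qquad\text{for }|z_e|\le\kappa^2,\ |z_\ell|\le\kappa.
$$

At $z_e=1$ and $z_\ell=0$ this sum is $Z_G$. Analyticity of the free energy follows as in Sec. II C.

Fixing a spin amounts to cutting its edge and setting its leg variables equal to its value. Fix any set of spins in this way, and also cut an unfixed edge $i$, with leg variables $z_1,z_2$. At $z_e=1$, the ratio in (21) is the conditional mean of $\sigma_i$. As a function of the $z_e$, it is analytic and bounded independently of the fixed spins.

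To find the Taylor coefficient of a given monomial, set all link variables absent from it to zero. The network then factorizes, and the components not attached to $i$ cancel in the ratio. Coefficients of degree below $r$ therefore depend only on fixed spins within distance $r+O(1)$ of $i$.

Now set all $z_e=z$ and apply the Schwarz lemma. Changing fixed spins beyond that distance changes the conditional mean of $\sigma_i$ by $O(\kappa^{-2r})$. The probability of any local configuration is a product of single-spin conditional probabilities, so the Gibbs state is unique. Comparing $\sigma_j=+1$ with $\sigma_j=-1$ gives the exponential decay of $\langle\sigma_i\sigma_j\rangle$. ∎
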